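\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,mathrsfs,hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\IC}{\mathcal{IC}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Characteristic cycles for quivers with loops]{Characteristic cycles of Lusztig sheaves for quivers with loops and of nullcones}
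\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the characteristic cycles of all Lusztig sheaves for every quiver having a loop at each vertex. The multiplicities are products of Kostka numbers, and all the cycles are irreducible exactly when each vertex has at least two loops. We prove a similar irreducibility theorem for every representation of a reductive group which contains two copies of the adjoint representation. It determines the local Euler obstruction and the polar degrees of each irreducible component of the nullcone.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main results}
Let $Q=(I,\Omega)$ be a quiver and $E_{\dd}$ its space of representations of dimension $\dd\in\N^I$. Lusztig constructed a finite set of simple perverse sheaves on $E_{\dd}$ (\cite{Lu91}, and \cite{Lu93} in the presence of loops). They form the canonical basis of one half of the quantum group of $Q$ (\cite{Lu91,Bo15}). Their singular supports lie in a Lagrangian subvariety of $T^*E_{\dd}$ which has as many irreducible components as there are sheaves (\cite{KSa,Bo16}).

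The problem of finding which components occur in the characteristic cycle of a given sheaf, and with which multiplicities, goes back to \cite[\S 13.7]{Lu91}. The first expectation was that the singular supports would be irreducible for Dynkin quivers. Kashiwara and Saito showed that this fails in type $A_5$ (\cite{KSa}). To our knowledge, there was no wild quiver for which the cycles were known in all dimensions. We solve the problem for all quivers having a loop at each vertex.

Call a vertex \emph{isotropic} if it has exactly one loop, and \emph{hyperbolic} if it has more. A \emph{word} is a sequence $w=((i_1,n_1),\dots,(i_r,n_r))$ of letters $(i_j,n_j)\in I\times\N_{\geq1}$. It is \emph{reduced} if between any two letters at the same isotropic vertex $i$, there is a letter at a vertex adjacent to $i$. A \emph{labelling} $\nu$ of $w$ is the choice of a partition $\nu_j$ of $n_j$ for each $j$ such that $i_j$ is isotropic. To a labelled reduced word we attach in Section \ref{reducedwords} a complex $\mathscr{F}_{w,\nu}$ on $E_{\dd}$ and a closed irreducible subvariety $E_{w,\nu}\subset E_{\dd}$. A general point of $E_{w,\nu}$ is a representation with a filtration of type $w$ such that, for $i_j$ isotropic, the loop acts on the $j$-th subquotient with Jordan blocks of sizes $\nu_j$ and distinct eigenvalues. We write $K_{\lambda\mu}$ for the Kostka numbers and $\lambda'$ for the transpose of a partition $\lambda$.

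\begin{theorem}\label{main}
Let $Q$ be a quiver with at least one loop at each vertex. The Lusztig sheaves of $Q$ are the complexes $\mathscr{F}_{w,\nu}$, for $w$ a reduced word and $\nu$ a labelling of $w$. We have
\[
 CC(\mathscr{F}_{w,\nu})=\sum_{\mu}\Big(\prod_{j:\ i_j\text{ isotropic}}K_{\nu_j'\mu_j}\Big)\,[T^*_{E_{w,\mu}}E_{\dd}],
\]
where $\mu$ runs over the labellings of $w$. The varieties $E_{w,\mu}$ in this sum are pairwise distinct.
\end{theorem}

If all vertices are hyperbolic, the sum has one term, with coefficient one. If $i$ is isotropic, then $w=((i,2))$ and $\nu_1=(1,1)$ give two terms. We therefore have the following consequence.

\begin{cor}
Let $Q$ be a quiver with at least one loop at each vertex. All Lusztig sheaves of $Q$ have an irreducible characteristic cycle if and only if every vertex has at least two loops.
\end{cor}

The irreducibility is not special to quivers. Our second main result holds for any connected reductive group $G$, with Lie algebra $\g$.

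\begin{theorem}\label{second}
Let $V=\g\oplus\g\oplus V'$, where $V'$ is any representation of $G$. Let $P\subset G$ be a parabolic subgroup, $\p$ its Lie algebra and $\uu$ the Lie algebra of its unipotent radical. Let $A'\subset V'$ be a $P$-stable subspace, and let
\[
 A=\p\oplus\p\oplus A'\qquad\text{or}\qquad A=\uu\oplus\uu\oplus A'.
\]
Then $\pi:G\times^PA\to X:=G\cdot A$ is a small resolution, and $CC(\IC(X))=[T^*_XV]$.
\end{theorem}

By the Hilbert--Mumford criterion, every irreducible component of the nullcone of $V$ is one of these varieties $X$. In Section \ref{applications}, we deduce that the local Euler obstruction of $X$ at a point $v$ is the Euler characteristic of $\pi^{-1}(v)$, and we give a closed formula for the polar degrees of $X$.

\subsection{Comparison with the nilpotent cone of a Lie algebra}
Let $\mathcal{N}_m$ be the nullcone of $\g^m$. For $m=1$, it is the nilpotent cone, whose characteristic cycles were studied by Evens and Mirkovi\'c in \cite{EM}. For $\g=\gl_n$, they showed that every nilpotent orbit contributes to $CC(\IC(\mathcal{N}_1))$ and that the Euler obstruction of $\mathcal{N}_1$ vanishes at all singular points. Theorem \ref{second} gives the opposite answer as soon as $m\geq2$, in all types. The cycle $CC(\IC(\mathcal{N}_m))$ is irreducible, and the Euler obstruction of $\mathcal{N}_m$ at the origin is the order of the Weyl group.

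\subsection{Steps of the proof}
The fibers of $\pi$ are varieties of flags of submodules over wild algebras, and we do not try to describe them. We use instead that singular supports are coisotropic. A general point of a coisotropic subvariety is put in a normal form by means of Luna's slice theorem and of Kempf's optimal cocharacter. Coisotropy then gives an inequality
\[
 m\dim\s_0\leq\dim\s_{-k},
\]
where $\s$ is a graded semisimple Lie algebra, $k>0$, and $m$ is the number of copies of $\g$ at our disposal. Since $\dim\s_{-k}\leq\dim\s_0$, we find $\s=0$ if $m\geq2$. It follows that every component of the singular support meets the open set where one of the adjoint coordinates is regular semisimple. For $m=1$ and $G=\GL_n$, the equality case shows that this coordinate is generically regular. On these open sets, the computation reduces to linear algebra.

\subsection{Contents of the paper}
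Section \ref{sheaves} introduces the complexes $\mathscr{F}_{w,\nu}$ and the varieties $E_{w,\nu}$. Section \ref{coisotropic} contains the results on coisotropic subvarieties and does not involve sheaves. Theorem \ref{second} and its applications are proved in Section \ref{proofsecond}, and Theorem \ref{main} in Section \ref{proofmain}. The appendix states the general facts on characteristic cycles which we use.

\subsection{Remark on earlier work}
For quivers all of whose vertices are hyperbolic, the smallness of $\pi$ is due to Lusztig (\cite{Lu93}). Hennecart extended it to all flag-types and to the nilpotent version of $\pi$, and identified the components of the Lagrangian with the conormal varieties $T^*_XE_{\dd}$ for discrete flag-types (\cite{He20}). His argument uses the work of Bozec (\cite{Bo15,Bo16}), who labels sheaves and components by partitions at isotropic vertices and by compositions at hyperbolic ones. Hennecart also proved that $CC$ is an isomorphism from the Grothendieck group of Lusztig sheaves to the top homology of the Lagrangian (\cite{He22}). These results do not give the matrix of $CC$. For the Jordan quiver, that matrix follows from \cite{EM}, and we use it as an input. Small resolutions with irreducible characteristic cycle are known for Schubert varieties in Grassmannians (\cite{BFL}), and Jones used them to compute Chern--Mather classes (\cite{Jo}). Section \ref{applications} follows the same idea.

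We do not compute the characteristic cycles for quivers having a vertex without loops.

\subsection{Notations and terminology}
Varieties and sheaves are over $\C$. For $X\subset V$ closed and irreducible, $T^*_XV$ is the closure of the conormal bundle of its smooth locus. Characteristic cycles are normalized so that those of perverse sheaves are effective. A \emph{constituent} of a complex is a simple subquotient of one of its perverse cohomology sheaves. We identify $\g$ with $\g^*$ by the trace form of a faithful representation, so that $\p^{\perp}=\uu$. This form is nondegenerate on every semisimple subalgebra. The moment map of $T^*V$ is denoted by $\Phi_V:T^*V\to\g$. A subspace $T$ of a symplectic vector space is \emph{coisotropic} if $T^{\perp}\subset T$, and a subvariety is coisotropic if its tangent spaces at smooth points are. Two vertices are \emph{adjacent} if they are distinct and joined by an arrow.

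\section{Lusztig sheaves for quivers with loops}\label{sheaves}

In this section, $Q$ has at least one loop at each vertex.

\subsection{Definition}\label{definition}
Let $w=((i_1,n_1),\dots,(i_r,n_r))$ be a word. Let $\dd\in\N^I$ be given by $\dd_i=\sum_{i_j=i}n_j$, and put $G=\prod_i\GL_{\dd_i}$. Fix a graded flag $0=F_0\subset\dots\subset F_r=\C^{\dd}$ such that $F_j/F_{j-1}$ has dimension $n_j$ and is supported at $i_j$. Let $P\subset G$ be its stabilizer and let $A\subset E_{\dd}$ be the space of representations preserving it. We set
\[
 \pi:G\times^PA\longrightarrow E_{\dd},\qquad L_w=\pi_*\underline{\C}[\dim G\times^PA].
\]
The \emph{Lusztig sheaves} are the constituents of the complexes $L_w$.

We choose one loop at each vertex. This gives decompositions
\begin{equation}\label{decomposition}
 E_{\dd}=\g\oplus V',\qquad A=\p\oplus A'.
\end{equation}
The component in $\g$ of a representation is always denoted by $y=(y_i)_{i\in I}$.

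\begin{remark}
Some authors ask instead that the arrows send $F_j$ into $F_{j-1}$. The sheaves so obtained are the Fourier transforms of the Lusztig sheaves of the opposite quiver. They have the same characteristic cycles, by Section \ref{appfourier}.
\end{remark}

\subsection{The Jordan quiver}\label{jordan}
For a partition $\nu$ of $n$, let $\mathscr{F}_{\nu}$ be the intersection complex on $\gl_n$ of the local system on the regular semisimple locus given by the irreducible representation $\nu$ of $\mathfrak{S}_n$. The partition $(n)$ gives the constant sheaf. For the Jordan quiver, $\pi$ is a partial Grothendieck--Springer map, which is small. Hence $L_w$ is a direct sum of sheaves $\mathscr{F}_{\nu}$, and all of them occur if every $n_j$ is $1$.

Let $\Xi(\mu)\subset\gl_n$ be the closure of the set of matrices whose Jordan blocks have sizes $\mu$ and pairwise distinct eigenvalues.

\begin{theorem}[Evens--Mirkovi\'c, \cite{EM}]\label{EMtheorem}
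We have $CC(\mathscr{F}_{\nu})=\sum_{\mu}K_{\nu'\mu}[T^*_{\Xi(\mu)}\gl_n]$. Every point $(y,x)$ of $SS(\mathscr{F}_{\nu})$ satisfies $[y,x]=0$ with $x$ nilpotent.
\end{theorem}

This is the Fourier transform of the formula $CC(\IC(\overline{\mathcal{O}}_{\lambda}))=\sum_{\mu}K_{\lambda\mu}[T^*_{\overline{\mathcal{O}}_{\mu}}\gl_n]$ for nilpotent orbits. Indeed, the Fourier transform of $\IC(\overline{\mathcal{O}}_{\lambda})$ is $\mathscr{F}_{\lambda'}$ (\cite{HK}), and a general matrix commuting with an element of $\mathcal{O}_{\mu}$ has Jordan blocks of sizes $\mu$ with distinct eigenvalues.

\subsection{Reduced words}\label{reducedwords}
Let $w$ be reduced and let $J$ be the set of $j$ such that $i_j$ is isotropic. The action of $y$ on the subquotients of the flag defines a $P$-equivariant linear surjection
\[
 q:A\longrightarrow\prod_{j\in J}\gl_{n_j}.
\]
For a labelling $\nu$, let $\mathscr{G}_{\nu}$ be the simple $G$-equivariant perverse sheaf on $G\times^PA$ whose restriction to $A$ is a shift of $q^*(\boxtimes_{j\in J}\mathscr{F}_{\nu_j})$. It has full support. We define
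\[
 \mathscr{F}_{w,\nu}=\pi_*\mathscr{G}_{\nu},\qquad A_{\nu}=q^{-1}\Big(\prod_{j\in J}\Xi(\nu_j)\Big),\qquad E_{w,\nu}=G\cdot A_{\nu}.
\]
Note that $A_{\nu}=A$ if all parts of all the $\nu_j$ are equal to $1$. By Theorem \ref{EMtheorem} and smooth pull-back,
\begin{equation}\label{CCG}
 CC(\mathscr{G}_{\nu})=\sum_{\mu}\Big(\prod_{j\in J}K_{\nu_j'\mu_j}\Big)[T^*_{G\times^PA_{\mu}}(G\times^PA)].
\end{equation}

\begin{lemma}\label{summands}
For every word $\tilde w$, the complex $L_{\tilde w}$ is a direct sum of complexes $\mathscr{F}_{w,\nu}$ with $w$ reduced. Every $\mathscr{F}_{w,\nu}$ occurs in some $L_{\tilde w}$.
\end{lemma}
\begin{proof}
Exchanging two consecutive letters at distinct non-adjacent vertices changes neither $P$ nor $A$, for a suitable choice of the flag. By such exchanges, we can bring together any letters at an isotropic vertex $i$ which are not separated by a letter at a vertex adjacent to $i$. We may thus assume that $\tilde w$ is obtained from a reduced word $w$ by cutting each isotropic letter into consecutive letters at the same vertex.

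Let $\tilde P\subset P$ and $\tilde A\subset A$ be attached to $\tilde w$. The map $P\times^{\tilde P}\tilde A\to A$ is the base change by $q$ of a product of partial Grothendieck--Springer maps. Both assertions now follow from Section \ref{jordan}.
\end{proof}

\begin{lemma}\label{uniqueflag}
Let $w$ be reduced and $\mu$ a labelling. For a general $v\in A_{\mu}$, the fiber $\pi^{-1}(v)$ is a single point. The varieties $E_{w,\mu}$ attached to distinct labellings of $w$ are distinct.
\end{lemma}
\begin{proof}
We first show that the stabilizer of $A'$ in $G$ is $P=\prod_iP_i$. It contains $P$, so it is a product $\prod_iP'_i$ of parabolic subgroups. If $i$ is hyperbolic, a second loop at $i$ shows that $P'_i$ normalizes $\p_i$, so $P'_i=P_i$.

Let $i$ be isotropic and let $j<j'$ be two successive occurrences of $i$ in $w$. Choose $l$ with $j<l<j'$ and $i'=i_l$ adjacent to $i$. Let $a$ be an arrow joining $i$ and $i'$, and $A'_a$ the corresponding summand of $A'$. If $a$ goes from $i$ to $i'$, then $F_j\cap\C^{\dd_i}$ is the set of vectors $u\in\C^{\dd_i}$ with $A'_au\subset F_{l-1}$. If $a$ goes from $i'$ to $i$, it is the span of $A'_a(F_l\cap\C^{\dd_{i'}})$. In both cases it is stable under $P'_i$. Thus $P'_i=P_i$.

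We have $A_{\mu}=S\times A'$ with $S\subset\p$ irreducible. A general $y\in S$ is regular, since it acts on the subquotients of the flag by regular matrices with disjoint spectra. It then preserves only finitely many flags. For each $gP\neq P$ with $y\in g\p$, we have $gA'\neq A'$, so a general point of $A'$ is not in $gA'$. This proves the first assertion.

If $E_{w,\mu}=E_{w,\nu}$, a general $v\in A_{\mu}$ lies in $gA_{\nu}$ for some $g$, and $g\in P$ by the first assertion. Hence $A_{\mu}\subset A_{\nu}$. By symmetry $A_{\mu}=A_{\nu}$, and $\mu=\nu$.
\end{proof}

\section{Coisotropic subvarieties of symplectic representations}\label{coisotropic}

In this section, $G$ is any connected reductive group. Given a cocharacter $\lambda$ and a representation $B$, we write $B_j$ for the subspace of weight $j$, and we define $B_{>0}$ and $B_{\geq0}$ accordingly.

\subsection{A normal form}
Let $B$ be a representation of $G$. Consider the following data:
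\begin{enumerate}
 \item a point $b_0\in B$ with closed orbit, and its stabilizer $C$, which is reductive, with Lie algebra $\cc$;
 \item a $C$-stable complement $S$ of $\g b_0$ in $B$;
 \item a cocharacter $\lambda$ of $C$, an integer $k>0$ and a vector $s=\sum_{j\geq k}s_j$ with $s_j\in S_j$, such that
 \begin{equation}\label{kempf}
  \xi s_k\neq0\quad\text{for all }j<0\text{ and all nonzero }\xi\in\cc_j.
 \end{equation}
\end{enumerate}
We then say that $b=b_0+s$ is \emph{in normal form of type $(C,\lambda)$}.

\begin{lemma}\label{normalform}
There is a countable set of pairs $(C,\lambda)$ such that every point of $B$ is conjugate to a point in normal form of one of these types.
\end{lemma}
\begin{proof}
Let $G\cdot b_0$ be the closed orbit in the closure of $G\cdot b$. By Luna's slice theorem (\cite{Lun}), $b$ is conjugate to $b_0+s$ with $s$ in the nullcone of the $C$-module $S$, and only finitely many conjugacy classes of groups $C$ occur. If $s=0$, take $\lambda$ trivial and $k=1$.

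If $s\neq0$, let $\lambda$ be an optimal destabilizing cocharacter of $C^{\circ}$ for $s$ (\cite[Theorem 3.4]{Ke}), and let $k>0$ be the lowest weight of $s$. Then $\lambda$ is also optimal for $s_k$ (\cite[Proposition 1.9]{RR}). The stabilizer of an unstable vector is contained in the parabolic subgroup of any optimal cocharacter (\cite[Corollary 3.5]{Ke}). So the stabilizer of $s_k$ in $\cc$ lies in $\cc_{\geq0}$, which is \eqref{kempf}. Finally, a reductive group has countably many conjugacy classes of cocharacters.
\end{proof}

\subsection{Two lemmas on tangent spaces}

\begin{lemma}\label{orbit}
Let $b=b_0+s$ be in normal form and let $\xi\in\g$ satisfy $\xi b\in B_{\geq0}$. Then the component of weight zero of $\xi b$ belongs to $\g_0b_0+\cc_{-k}s_k$.
\end{lemma}
\begin{proof}
Choose a $C$-stable complement $\mathfrak{m}$ of $\cc$ in $\g$ and write $\xi=\xi'+\xi''$ with $\xi'\in\cc$ and $\xi''\in\mathfrak{m}$. Then
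\[
 \xi b=\xi''b_0+\xi''s+\xi's,\qquad \xi's\in S.
\]
Suppose that the lowest weight $j$ of $\xi''$ is negative. The projection of $\xi b$ to $\g b_0$ along $S$ has $\xi''_jb_0$ as its component of weight $j$, because all weights of $\xi''s$ exceed $j$. This component is nonzero, which contradicts $\xi b\in B_{\geq0}$. So $\xi''\in\mathfrak{m}_{\geq0}$, and consequently $\xi's\in B_{\geq0}$.

If the lowest weight $j$ of $\xi'$ were less than $-k$, then $\xi's$ would have the component $\xi'_js_k$ of negative weight, which is nonzero by \eqref{kempf}. So $\xi'\in\cc_{\geq-k}$, and the component of weight zero of $\xi b$ is $\xi''_0b_0+\xi'_{-k}s_k$.
\end{proof}

We will use two facts of linear algebra on a coisotropic subspace $T$ of a symplectic vector space $M$.
\begin{enumerate}
 \item[(a)] If $F\subset M$ is coisotropic, the image of $T\cap F$ in $F/F^{\perp}$ is coisotropic. Indeed, its orthogonal is the image of $T^{\perp}\cap F$.
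 \item[(b)] If $M'\subset M$ is a symplectic subspace, the orthogonal projection of $T$ to $M'$ is coisotropic. Indeed, its orthogonal in $M'$ is $T^{\perp}\cap M'$.
\end{enumerate}

\begin{lemma}\label{reduction}
Let $B$ and $B'$ be symplectic representations of $G$, and let $Z\subset B\oplus B'$ be a closed, irreducible, $G$-stable, coisotropic subvariety. There exist a pair $(C,\lambda)$, a closed irreducible subvariety $Z'\subset Z\cap(B^C\oplus B_{>0}\oplus B')$ and a point $z=(b,b')\in Z'$ with the following properties, where $Y$ is the closure of the projection of $Z'$ to $B^C$.
\begin{enumerate}
 \item The point $b=b_0+s$ is in normal form of type $(C,\lambda)$. The points with this property are dense in $Z'$.
 \item The point $b_0$ is a smooth point of $Y$, and
 \[
  R=T_{b_0}Y+\g_0b_0+\cc_{-k}s_k
 \]
 is a coisotropic subspace of $B_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
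For each pair $(C,\lambda)$ of Lemma \ref{normalform}, let $Z_{C,\lambda}$ be the set of points of $Z$ whose component in $B$ is in normal form of that type. The sets $G\cdot Z_{C,\lambda}$ cover $Z$. An irreducible complex variety is not a countable union of proper closed subsets, so one of them is dense. Choose an irreducible component $Z'$ of $\overline{Z_{C,\lambda}}$ such that $G\times Z'\to Z$ is dominant. The set $Z'\cap Z_{C,\lambda}$ is dense in $Z'$. By generic smoothness, it contains a point $z$ such that $Z$ and $Z'$ are smooth at $z$, $Y$ is smooth at $b_0$, and $T_zZ=T_zZ'+\g z$.

The projection of $T_zZ$ to $B$ is contained in $T=T_{b_0}Y+B_{>0}+\g b$, so $T$ is coisotropic by (b). The symplectic form is $\lambda$-invariant, so $B_{\geq0}$ is coisotropic with orthogonal $B_{>0}$. Since $T_{b_0}Y\subset B^C\subset B_0$, we have
\[
 T\cap B_{\geq0}=T_{b_0}Y+B_{>0}+(\g b\cap B_{\geq0}).
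\]
The image of this space in $B_0$ is coisotropic by (a), and it is contained in $R$ by Lemma \ref{orbit}.
\end{proof}

\subsection{Generic regularity}
We write the points of $T^*\g^m=\g^m\oplus\g^m$ as $(y,x)$, with $y=(y^1,\dots,y^m)$ and $x=(x^1,\dots,x^m)$. Such a point is called \emph{seminilpotent} if $y\in\p^m$ and $x\in\uu^m$ for some parabolic subgroup $P$.

\begin{proposition}\label{regularity}
Let $B'$ be a symplectic representation of $G$. Let $Z\subset T^*\g^m\oplus B'$ be a closed, irreducible, $G$-stable, coisotropic subvariety such that $(y,x)$ is seminilpotent at every point of $Z$.
\begin{enumerate}
 \item If $m\geq2$, then $y^1$ is regular semisimple at a general point of $Z$.
 \item If $m=1$ and $G=\GL_n$, then $y$ is regular at a general point of $Z$.
\end{enumerate}
\end{proposition}
\begin{proof}
Both conditions are open, so it is enough to find one point of $Z$ which satisfies them. We apply Lemma \ref{reduction} with $B=\g^{2m}$.

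The orbit closure of a seminilpotent point meets the closed $G$-stable subspace $\{x=0\}$, as one sees by contracting $\uu$ with a cocharacter. Its closed orbit therefore lies in that subspace. By property (1) of Lemma \ref{reduction}, it follows that $Y\subset(\g^C)^m\oplus0$. We write $b_0=(y_0,0)$.

Let $\s=[\cc,\cc]$. The center of $\cc$ has weight zero, so $\cc_{-k}=\s_{-k}$. The subspace $\s_0^{2m}$ of $B_0=\g_0^{2m}$ is symplectic. By invariance of the trace form, $\s$ is orthogonal to $\g^C$ and to each $[\g,y_0^a]$. Hence the orthogonal projection to $\s_0^{2m}$ kills $T_{b_0}Y+\g_0b_0$. By (b), the image of the map
\begin{equation}\label{themap}
 \s_{-k}\longrightarrow\s_0^{2m},\qquad\xi\longmapsto\pr(\xi s_k)
\end{equation}
is coisotropic. On the other hand, the connected group with Lie algebra $\s_0$ has finitely many orbits in $\s_{-k}$ (\cite{Vi}). We obtain
\begin{equation}\label{inequality}
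 m\dim\s_0\leq\dim\s_{-k}\leq\dim\s_0.
\end{equation}

(1) If $m\geq2$, then $\s_0=0$. As $\s_0$ contains a Cartan subalgebra of $\s$, we get $\s=0$ and $\cc_{-k}=0$. The coisotropic subspace $R=T_{b_0}Y+\g_0b_0$ is now contained in the Lagrangian subspace $\g_0^m\oplus0$, so they are equal. Let $L$ be the centralizer of $\lambda$ in $G$. We have shown that the action map $L\times Y\to\g_0^m$ is a submersion at $(1,b_0)$, so it is dominant. Since $\g_0$ contains a Cartan subalgebra of $\g$, the first coordinate of a general point of $Y$ is regular semisimple in $\g$. At a general point of $Z'$, the element $y^1$ is the sum of such an element of $\g_0$ and of an element of $\g_{>0}$. It is thus regular semisimple.

(2) Here $y_0$ is a semisimple matrix and $\cc$ is the product of the algebras $\gl(N)$, for $N$ an eigenspace of $y_0$. Both inequalities of \eqref{inequality} are equalities, and the map \eqref{themap} is injective. If $n_j=\dim N_j$, the contribution of $N$ to $\dim\s_0-\dim\s_{-k}$ is
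\[
 \sum_jn_j^2-1-\sum_jn_jn_{j+k}=\frac12\sum_j(n_j-n_{j+k})^2-1\geq0.
\]
It vanishes only if the weights of $N$ have multiplicity one and form an arithmetic progression of step $k$. So $\cc_0$ is a Cartan subalgebra of $\cc$, and $\cc_k$ is spanned by the vectors $e_{\alpha}$ attached to a system of simple roots.

Write the orthogonal projection of $s_k$ to $\cc\oplus\cc$ as $(\sum y_{\alpha}e_{\alpha},\sum x_{\alpha}e_{\alpha})$. Applying the injective map \eqref{themap} to $e_{-\alpha}$, we see that $(y_{\alpha},x_{\alpha})\neq(0,0)$ for every simple root $\alpha$. For a general $t\in\C$, the element $e=\sum(y_{\alpha}+tx_{\alpha})e_{\alpha}$ is therefore regular nilpotent in $\cc$.

Let $(y,x)=b$. We claim that $y+tx$ is regular. We have $y+tx=y_0+\sigma$ with $\sigma\in\g_{\geq k}$, and the projection of $\sigma_k$ to $\cc$ is $e$. Let $\xi\neq0$ commute with $y+tx$, and let $j$ be its lowest weight. In weight $j$ we find $[y_0,\xi_j]=0$, so $\xi_j\in\cc$. In weight $j+k$ we find $[y_0,\xi_{j+k}]+[\sigma_k,\xi_j]=0$, and projecting to $\cc$ gives $[e,\xi_j]=0$. Thus the associated graded space of the centralizer of $y+tx$ lies in the centralizer of $e$ in $\cc$, which has dimension $n$. This proves the claim.

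The function $\operatorname{Tr}(x^2)$ vanishes on $Z$, because $x$ is nilpotent. As $Z$ is coisotropic, it is stable under the Hamiltonian flow of this function, which consists of the maps $(y,x,b')\mapsto(y+tx,x,b')$. So $Z$ has a point whose first coordinate is regular.
\end{proof}

\section{The case of two adjoint summands}\label{proofsecond}

\subsection{Proof of Theorem \ref{second}}
We first check that $\pi$ is birational onto $X$. Let $\mathfrak{a}$ be $\p$ or $\uu$, according to the case. The map $G\times^P\mathfrak{a}\to\g$ is generically finite onto its image. For $\p$, this is seen on the regular semisimple locus, and for $\uu$, it is a theorem of Richardson (\cite{Ri}). So a general element of $\mathfrak{a}$ lies in $g\mathfrak{a}$ for finitely many $gP$ only. As the normalizer of $\mathfrak{a}$ is $P$, a second general element of $\mathfrak{a}$ lies in none of these subspaces with $gP\neq P$. The general fiber of $\pi$ is thus a point.

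Let $L=\pi_*\underline{\C}[\dim X]$. By \eqref{SSinduced}, we have $SS(L)\subset G\cdot\T$, where
\[
 \T=\{(v,v^*)\in A\times A^{\perp}\mid\Phi_V(v,v^*)=0\}.
\]
In both cases, $A\times A^{\perp}=\p^2\times\uu^2\times(A'\times A'^{\perp})$. We call $y$ the two adjoint coordinates of $T^*V$ which lie in $\p$ on this subspace, and $x$ the two others. After changing the sign of $x$ if necessary, this identifies $T^*V$ with $T^*\g^2\oplus T^*V'$ as a symplectic representation, and the equation of $\T$ reads
\begin{equation}\label{moment}
 [y^1,x^1]+[y^2,x^2]+\Phi_{V'}(\omega)=0,\qquad\omega\in A'\times A'^{\perp}.
\end{equation}
All three terms belong to $\uu$; for the last one, this is because $A'$ is $P$-stable.

Let $\T^{\circ}\subset\T$ be the open subset where $y^1$ is regular semisimple. There, $\ad y^1$ is invertible on $\uu$, and \eqref{moment} expresses $x^1$ in terms of the other variables. So $\T^{\circ}$ is isomorphic to an open subset of a vector space of dimension $\dim V-\dim\uu$. It is $P$-stable, so $G\cdot\T^{\circ}$ is irreducible of dimension at most $\dim V$.

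Let $Z$ be an irreducible component of $SS(L)$. It is Lagrangian and $G$-stable, and $(y,x)$ is seminilpotent on it. By Proposition \ref{regularity}(1), a dense subset of $Z$ is contained in $G\cdot\T^{\circ}$. Comparing dimensions, we get $Z=\overline{G\cdot\T^{\circ}}$. So $SS(L)$ is irreducible. It projects onto $X$, hence $SS(L)=T^*_XV$.

It follows that every constituent of $L$ has support $X$. Over a dense open subset of $X$, the complex $L$ is the constant sheaf of rank one placed in degree $-\dim X$. So $L$ has a single constituent, $L=\IC(X)$, and $T^*_XV$ has multiplicity one in $CC(L)$.

Finally, if $\pi^{-1}(v)$ has dimension $f>0$, then the stalk of $L$ at $v$ is nonzero in degree $2f-\dim X$. The support condition for $\IC(X)$ shows that such points form a set of codimension greater than $2f$ in $X$. Thus $\pi$ is small.\qed

\begin{remark}
The proof is valid for sheaves with coefficients in any field. The characteristic cycle of $\IC(X)$ is therefore independent of the field.
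\end{remark}

\subsection{Euler obstructions and polar degrees}\label{applications}
We keep the hypotheses of Theorem \ref{second}. Fix a maximal torus of $P$, and let $W$ and $W_P$ be the Weyl groups of $G$ and $P$.

\begin{cor}
For every $v\in X$, we have $\Eu_X(v)=\chi(\{gP\in G/P\mid v\in gA\})$. In particular, $\Eu_X(0)=\lvert W/W_P\rvert$.
\end{cor}
\begin{proof}
Apply the index formula \eqref{index} to $\pi_*\underline{\C}[\dim X]$, whose characteristic cycle is $[T^*_XV]$.
\end{proof}

Let $(\C^*)^2$ act on $V\times V^*$ by scaling the two factors, with weights $s$ and $t$. The equivariant class of $T^*_XV$ is a homogeneous polynomial $\delta_X(s,t)$. If $0\neq X\neq V$, its coefficients are the polar degrees of the projective variety defined by $X$, and $\delta_X(1,1)$ is its Euclidean distance degree for a general quadratic form (\cite[Theorem 5.4]{DHOST}).

\begin{cor}
We have
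\[
 \delta_X(s,t)=\sum_{\sigma\in W/W_P}\sigma\left(\prod_{\beta\in V/A}(s+\beta)\prod_{\beta\in A}(t-\beta)\prod_{\alpha\in\uu}\frac{s+t+\alpha}{-\alpha}\right),
\]
where the products run over the weights of the maximal torus, counted with multiplicity.
\end{cor}
\begin{proof}
Let $\mathcal{A}=G\times^PA$, a subbundle of $G/P\times V$. We view $d\pi^*$ as a section of the pull-back of $T^*\mathcal{A}$ to $\mathcal{A}\times V^*$. By \eqref{pushforward} and Theorem \ref{second}, the cycle $[T^*_XV]$ is the image of its localized top Chern class. The section is $(\C^*)^2$-equivariant once $T^*\mathcal{A}$ is twisted by the weight $s+t$. The equality also holds equivariantly, since it is an equality of cycles of top dimension in $G\cdot\T$.

The twisted bundle is an extension of $\mathcal{A}^*$, with weight $t$, by $T^*(G/P)$, with weight $s+t$. The normal bundle of $\mathcal{A}$ in $G/P\times V$ is $V/\mathcal{A}$, with weight $s$. So $\delta_X$ is the integral over $G/P$ of the product of the equivariant Euler classes of these three bundles. The localization formula for the maximal torus gives the result.
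\end{proof}

For example, for the nullcone of $\mathfrak{sl}_2^m$ with $m\geq2$, we find
\[
 \delta_X(s,t)=s^{2m-1}t^{m-1}\big(2m\,s^2+(4m-2)\,st+2m\,t^2\big).
\]

\section{Proof of the main theorem for quivers}\label{proofmain}

We fix a reduced word $w$ and a labelling $\nu$, and we use the notations of Section \ref{sheaves}. Following \eqref{decomposition}, we write the points of $T^*E_{\dd}$ as $(y,x,\omega)$ with $y,x\in\g$ and $\omega\in T^*V'$. Let $\T$ be the set of points such that
\begin{enumerate}
 \item $y,x\in\p$ and $\omega\in A'\times A'^{\perp}$;
 \item $x$ acts by zero on $F_j/F_{j-1}$ for $j\notin J$, and the pair induced by $(y,x)$ on $F_j/F_{j-1}$ lies in $SS(\mathscr{F}_{\nu_j})$ for $j\in J$;
 \item $[y,x]+\Phi_{V'}(\omega)=0$.
\end{enumerate}
By \eqref{SSinduced}, we have $(d\pi^*)^{-1}SS(\mathscr{G}_{\nu})=G\times^P\T$ and $SS(\mathscr{F}_{w,\nu})\subset G\cdot\T$.

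Refine the flag $F$ by cutting each subquotient with index in $J$ into lines. Let $\tilde P\subset P$ be the stabilizer of the refined flag, with Lie algebra $\tilde\p$ and nilradical $\tilde\uu$. Two commuting matrices can be triangularized simultaneously, so Theorem \ref{EMtheorem} gives
\begin{equation}\label{refine}
 \T\subset P\cdot\tilde\T,\qquad\tilde\T=\{(y,x,\omega)\in\tilde\p\times\tilde\uu\times(A'\times A'^{\perp})\mid[y,x]+\Phi_{V'}(\omega)=0\}.
\end{equation}

\subsection{Reduction to an open subset}
Call $y\in\g$ \emph{admissible} if $y_i$ is regular for $i$ isotropic, and regular semisimple for $i$ hyperbolic. Let $E^{\circ}\subset E_{\dd}$ be the open subset where $y$ is admissible.

\begin{lemma}\label{open}
Every irreducible component of $SS(\mathscr{F}_{w,\nu})$ meets $T^*E^{\circ}$. The complex $\mathscr{F}_{w,\nu}$ is a simple perverse sheaf.
\end{lemma}
\begin{proof}
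Let $Z$ be a component and $i$ a vertex with $m$ loops. As a representation of $\GL_{\dd_i}$, the space $T^*E_{\dd}$ is the sum of $T^*\gl_{\dd_i}^m$ and of a symplectic representation. By \eqref{refine}, the component in $T^*\gl_{\dd_i}^m$ of any point of $Z$ is seminilpotent. Proposition \ref{regularity} shows that $y_i$ satisfies the admissibility condition on a dense open subset of $Z$. Intersecting over all vertices gives the first assertion.

An admissible $y$ preserves finitely many flags, so the proper map $\pi$ is finite over $E^{\circ}$. It is birational onto its image by Lemma \ref{uniqueflag}. Finite maps commute with intermediate extensions, and $\mathscr{G}_{\nu}$ is simple with full support. So the restriction of $\mathscr{F}_{w,\nu}$ to $E^{\circ}$ is a simple perverse sheaf. By the first assertion, no constituent of $\mathscr{F}_{w,\nu}$ vanishes on $E^{\circ}$. This proves the second assertion.
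\end{proof}

\subsection{A dimension estimate}
Call $y\in\p$ \emph{separated} if $\ad y$ is invertible on $\g/\p$. This means that $y$ has disjoint spectra on any two subquotients of $F$ supported at the same vertex. The condition is invariant under $P$.

\begin{lemma}\label{estimate}
Let $\T_1\subset\T$ be the set of points such that $y$ is admissible and not separated. Then $\dim G\cdot\T_1<\dim E_{\dd}$.
\end{lemma}
\begin{proof}
Define $\tilde\T_1\subset\tilde\T$ by the same conditions. It is $\tilde P$-stable, and $\dim E_{\dd}=\dim G/\tilde P+\dim\tilde\p+\dim V'$. By \eqref{refine}, it is enough to prove that $\dim\tilde\T_1<\dim\tilde\p+\dim V'$.

We stratify the admissible elements $y\in\tilde\p$ by recording, at each isotropic vertex, which diagonal entries coincide. Consider a stratum, and let $c$ be the sum, over the isotropic vertices $i$, of $\dd_i$ minus the number of distinct eigenvalues of $y_i$. The stratum has codimension $c$ in $\tilde\p$. The centralizer of the regular matrix $y_i$ consists of the polynomials in $y_i$, so the nilpotent elements commuting with $y$ form a vector space of dimension $c$. For given $y$ and $\omega$, the solutions $x\in\tilde\uu$ of the equation in \eqref{refine} therefore form a set of dimension at most $c$. As $A'\times A'^{\perp}$ is a vector space of dimension $\dim V'$, it remains to prove the following claim: if $y\in\tilde\p$ is admissible and not separated, there exists $\omega\in A'\times A'^{\perp}$ with $\Phi_{V'}(\omega)\notin[y,\tilde\uu]$.

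Choose a graded basis $(e_a)$ adapted to the refined flag and made of generalized eigenvectors of $y$. Some eigenvalue of some $y_i$ occurs in two different subquotients of $F$, and $i$ is isotropic because $y$ is admissible. Among the basis vectors at $i$ belonging to this eigenvalue, we can thus find two successive ones, $e_a$ and $e_b$, lying in subquotients of indices $j<j'$.

For $x\in\tilde\uu$, the coefficient $[y,x]_{ab}$ is zero. Indeed, a product $y_{ah}x_{hb}$ can be nonzero only if $a\leq h<b$ and $e_h$ lies in the same generalized eigenspace of $y_i$ as $e_a$, which forces $h=a$. In the same way, $x_{ah}y_{hb}$ can be nonzero only if $h=b$. So $[y,x]_{ab}=(y_{aa}-y_{bb})x_{ab}=0$.

Since $w$ is reduced, there is an index $l$ with $j<l<j'$ and $i_l$ adjacent to $i$. Let $e_h$ be a basis vector in the subquotient of index $l$. An arrow joining $i$ and $i_l$ gives two opposite arrows in the doubled quiver. Define $\omega$ by placing on them the elementary matrices $e_b\mapsto e_h$ and $e_h\mapsto e_a$, and zero on all other arrows. Both matrices send each step of $F$ into the previous one, so $\omega\in A'\times A'^{\perp}$. Moreover, $\Phi_{V'}(\omega)_{ab}=\pm1$. This proves the claim.
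\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Lemmas \ref{summands} and \ref{open}, the Lusztig sheaves are exactly the complexes $\mathscr{F}_{w,\nu}$. For fixed $w$, the varieties $E_{w,\mu}$ are distinct by Lemma \ref{uniqueflag}. It remains to prove the formula for the characteristic cycle.

At a general point of $A_{\mu}$, the element $y$ is admissible and separated. In particular, every $E_{w,\mu}$ meets $E^{\circ}$. By Lemma \ref{open}, it is enough to prove the formula over $E^{\circ}$, and we restrict all varieties to $E^{\circ}$ from now on.

By \eqref{pushforward}, the cycle $CC(\mathscr{F}_{w,\nu})$ is the image of the class
\[
 \gamma=(d\pi^*)^!\,CC(\mathscr{G}_{\nu}),
\]
of dimension $\dim E_{\dd}$ on $G\times^P\T$. Let $U\subset G\times^PA$ be the open subset where $y$ is separated. The map $\pi$ is an immersion on $U$. Indeed, if $v\in A$ and $\xi\in\g$ satisfy $\xi v\in A$, then $[\xi,y]\in\p$, which gives $\xi\in\p$ when $y$ is separated. Over $U$, the map $d\pi^*$ is thus a surjection of vector bundles, and $(d\pi^*)^!$ is the flat pull-back. By \eqref{CCG},
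\[
 \gamma=\sum_{\mu}\Big(\prod_{j\in J}K_{\nu_j'\mu_j}\Big)[N_{\mu}]+\gamma_1.
\]
Here $N_{\mu}$ is the closure of the conormal bundle of the smooth locus of $U\cap(G\times^PA_{\mu})$, immersed in $E^{\circ}$, and $\gamma_1$ is a class supported on $G\times^P\T_1$.

The image of $\gamma_1$ is zero by Lemma \ref{estimate}. By Lemma \ref{uniqueflag}, the map $G\times^PA_{\mu}\to E_{w,\mu}$ is birational, so $N_{\mu}$ maps birationally onto $T^*_{E_{w,\mu}}E_{\dd}$. The formula follows.\qed

\appendix
\section{Singular supports and characteristic cycles}

\subsection{Singular supports}
Let $\mathscr{K}$ be a constructible complex on a smooth variety $M$. Its singular support is a closed conical Lagrangian subvariety of $T^*M$ which projects onto the support of $\mathscr{K}$. It is the union of the singular supports of the constituents of $\mathscr{K}$ (\cite[Chapters VIII and X]{KS}). If $\mathscr{K}$ is equivariant for a connected group, each irreducible component of $SS(\mathscr{K})$ is stable under the group. If $CC(\mathscr{K})=\sum m_X[T^*_XM]$, Kashiwara's index formula (see \cite[\S 4.3]{Di}) reads
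\begin{equation}\label{index}
 \chi(\mathscr{K}_v)=\sum_X(-1)^{\dim X}m_X\Eu_X(v).
\end{equation}

\subsection{Proper direct images}
Let $f:M'\to M$ be a proper morphism of smooth varieties and $\mathscr{G}$ a constructible complex on $M'$. Consider the maps
\[
 T^*M'\xleftarrow{\ df^*\ }M'\times_MT^*M\xrightarrow{\ \pr\ }T^*M.
\]
The closed set $\pr((df^*)^{-1}SS(\mathscr{G}))$ is isotropic and contains $SS(f_*\mathscr{G})$, and we have
\begin{equation}\label{pushforward}
 CC(f_*\mathscr{G})=\pr_*(df^*)^!\,CC(\mathscr{G}),
\end{equation}
where $(df^*)^!$ is the refined Gysin map (\cite[Propositions 5.4.4, 8.3.11 and 9.4.2]{KS}).

Let $V$ be a representation of $G$, $A\subset V$ a $P$-stable subspace, $\pi:G\times^PA\to V$ the natural map, and $\mathscr{G}$ a $G$-equivariant complex on $G\times^PA$. A covector at a point of $A$ lies in $SS(\mathscr{G})$ if and only if it vanishes on the tangent space of the $G$-orbit and its restriction to $A$ lies in $SS(\mathscr{G}|_A)$. This is seen by pulling back to $G\times A$. Hence
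\begin{equation}\label{SSinduced}
 (d\pi^*)^{-1}SS(\mathscr{G})=G\times^P\{(v,v^*)\in A\times V^*\mid\Phi_V(v,v^*)=0,\ (v,v^*|_A)\in SS(\mathscr{G}|_A)\}.
\end{equation}

\subsection{Fourier transform}\label{appfourier}
The Fourier transform of a monodromic perverse sheaf on a vector space $V$ is a perverse sheaf on $V^*$ with the same characteristic cycle, under the symplectic identification $T^*V\simeq T^*V^*$ (\cite[\S 3]{HK}). We use this only in the remark of Section \ref{definition} and to state Theorem \ref{EMtheorem}.

\end{document}
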